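# Scaling Exponents at the Ultraviolet Fixed Point of Quantum Gravity near Two Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the first correction in $\epsilon$ to the gravitational dressing exponents at the ultraviolet fixed point of $2+\epsilon$ dimensional gravity, exactly in the matter central charge $c$. Arbitrarily high loop orders contribute to this correction. We sum them in the transverse gauge, where the graviton has $O(\epsilon)$ polarizations. The sum turns out to be the exact exponent of two dimensional gravity. For $c<1$, the exponent defined by the dressing of the cosmological term is
$$\nu^{-1}=\epsilon+\frac34\,\epsilon^2\left(1-\sqrt{\frac{1-c}{25-c}}\right)+O(\epsilon^3).$$
At large $|c|$ the result agrees with the known two loop counter terms, once the gauge dependence of the two loop $\beta$ function is taken into account. It is singular at $c=1$, although the fixed point exists up to $c=25$.

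## 1. Introduction

Gravity in $D=2+\epsilon$ dimensions is one of the few settings in which an ultraviolet fixed point of a metric theory can be studied with a small parameter [2]. The expansion resembles that of the nonlinear sigma model, with one important difference. The propagator of the conformal mode has a pole in $\epsilon$, so infinitely many diagrams are comparable when the gravitational coupling $G$ is of order $\epsilon$.

Kawai, Kitazawa and Ninomiya [1] summed the leading poles. For a spinless operator of dimension $2\Delta_0$ they recovered the exact exponent of two dimensional gravity [3],
$$\beta(\Delta_0)=-\frac Q2\left\{1-\sqrt{1-\frac{8(1-\Delta_0)}{Q^2}}\right\},\qquad Q^2=\frac{25-c}{3}. \tag{1.1}$$
It appeared in the strong coupling regime $G\gg\epsilon$, and not at the fixed point $G^*=24\pi\epsilon/(25-c)$. Gravitons were dropped on the evidence of a two loop calculation, and the corrections in $\epsilon$ were left open.

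The theory was later reformulated with the conformal mode as a conformally coupled scalar field $\psi$ [4–6]. In this form it was renormalized at two loops, first for the terms proportional to $c$ [7] and then completely [8]. The slope of the resulting $\beta$ function,
$$-\beta_G'(G^*)=\epsilon+\frac{15}{25-c}\,\epsilon^2 , \tag{1.2}$$
is the standard prediction for $\nu^{-1}$ [9]. More recent work has concentrated on removing the gauge and parametrization dependence at one loop [10, 11].

The cosmological term is a power $\psi^p$ with $p\simeq4/\epsilon$, and its correction of order $\epsilon$ cannot be obtained at any fixed loop order. In this paper we compute the dimension of $\psi^p$ at the fixed point for small $\epsilon$ with $\epsilon p$ held fixed:
$$\Delta(p)=\frac{\epsilon p}{2}+\frac{3\epsilon}{2}\left\{1-\sqrt{1-\frac{6\epsilon p}{25-c}}\right\}+O(\epsilon^2). \tag{1.3}$$
This contains the leading power of $p$ at every order of the $\epsilon$ expansion. For a physical operator the second term equals $-3\epsilon\beta(\Delta_0)/Q$. The exponents (1.1) therefore govern the fixed point as well, one order later in $\epsilon$. To our knowledge this order has not been summed before.

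We borrow the formulation of [4, 5], the double scaling limit used for operators of large charge [12], and the standard treatment of evanescent operators [13]. The derivation is perturbative, and its inputs are stated in section 2. In section 3 we show that a single graviton diagram controls the order we need. In section 4 we obtain the exponents in two ways. Section 5 compares them with fixed order calculations, and section 6 contains the discussion. The appendix treats the longitudinal modes.

## 2. Conformal mode and transverse gauge in $2+\epsilon$ dimensional gravity

We use the Euclidean action $-G_0^{-1}\int\sqrt g\,R$, with $R>0$ on a sphere, and write
$$g_{\mu\nu}=(\psi/v)^{4/\epsilon}\,\tilde g_{\mu\nu},\qquad \tilde g_{\mu\nu}=\hat g_{\mu\rho}(e^h)^\rho{}_\nu,\qquad h^\mu{}_\mu=0 . \tag{2.1}$$
Choosing $\epsilon v^2/8(D-1)=1/G_0$ turns it into
$$S=-\int d^Dx\sqrt{\hat g}\left\{F(\psi)\tilde R+\frac12Z(\psi)\,\tilde g^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi\right\}, \tag{2.2}$$
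with $F=\epsilon\psi^2/8(D-1)$ and $Z=1$ classically. In the quantum theory $F$ and $Z$ are running functions. We measure the fields in units of the renormalization scale $\mu$ and put $t=-\log\mu$.

The matter consists of Weyl invariant free fields, which couple only to $\tilde g_{\mu\nu}$. Negative $c$ corresponds to fields of the opposite statistics. We suppress the dependence on scalar matter until the end of section 4. A spinless matter operator $\mathcal O$ has dimension $\Delta_{\mathcal O}=2\Delta_0+O(\epsilon)$ in the absence of gravity. Classically it is dressed as
$$\int d^Dx\sqrt{\hat g}\;\psi^{\,p}\,\mathcal O,\qquad p=\frac{2(D-\Delta_{\mathcal O})}{\epsilon}. \tag{2.3}$$

We take two results from the literature.

(i) At one loop the only divergence, apart from local field redefinitions, is removed by the counter term $(A/\epsilon)\int\sqrt{\hat g}\,\tilde R$, where $A=(25-c)/24\pi$ [5, 8]. Our error estimates also assume that the theory can be renormalized at higher orders. This was verified at two loops in [8] and argued to all orders, under an assumption on the solutions of the Ward identity, in [6].

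(ii) General covariance requires the cancellation of the conformal anomaly. At leading order this gives [5]
$$F(\psi)=F_*+\frac{\epsilon}{8}\psi^2,\qquad F_*=\frac A\epsilon . \tag{2.4}$$

The function (2.4) describes the whole renormalization group trajectory. The coupling at a constant value of $\psi$ is $G=1/F(\psi)$. Thus $\psi=0$ is the ultraviolet fixed point, large $\psi$ is classical Einstein gravity, and imaginary $\psi$ is the strong coupling phase. The effective central charge of [1] is given by $\epsilon F=(c_{\rm eff}-c)/24\pi$.

We depart from [1, 4–8] in the choice of gauge. We impose
$$\hat\nabla^\mu h_{\mu\nu}=0 . \tag{2.5}$$
The ghosts then do not couple to $\psi$. On a flat background $\tilde R$ has no term linear in $h$, so $h$ does not mix with the fluctuation $\chi$ of $\psi$. Around a constant $\psi$ the propagators are
$$\langle\chi\chi\rangle=-\frac1{Zk^2},\qquad \langle h_{\mu\nu}h_{\rho\sigma}\rangle=\frac{2}{Fk^2}\,\Pi_{\mu\nu\rho\sigma}, \tag{2.6}$$
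where
$$\Pi_{\mu\nu\rho\sigma}=\frac12(P_{\mu\rho}P_{\nu\sigma}+P_{\mu\sigma}P_{\nu\rho})-\frac{P_{\mu\nu}P_{\rho\sigma}}{D-1},\qquad P_{\mu\nu}=\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}.$$
This projector vanishes identically in two dimensions, where $P$ has rank one. In general
$$\Pi_{\mu\nu\mu\nu}=\frac{(D+1)\epsilon}{2},\qquad q_\mu q_\nu q_\rho q_\sigma\Pi_{\mu\nu\rho\sigma}=\frac{\epsilon}{D-1}\,(qPq)^2 . \tag{2.7}$$

The coefficient $A$ is unchanged in this gauge. Let us count the heat kernel coefficient $R/6$ of a real scalar as one unit. At $D=2$ the operator $-\nabla^2+R$ on traceless tensors gives $-10$ units, and the operator $-\nabla^2-R/2$ on vectors gives $8$. Removing the longitudinal modes leaves $-18$ for the graviton. The ghosts together with the Jacobian of (2.5) give $-8$, while $\psi$ and the matter give $1+c$. The total is $c-25$.

## 3. Dynamics of the conformal mode beyond the leading order

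We need the renormalization of $Z(\psi)$ and of a general operator $T(\psi)\mathcal O$ in the region $\psi=O(1/\epsilon)$, where $c_{\rm eff}-25$ is of order one. There $F=O(1/\epsilon)$ and $Z=1+O(\epsilon)$. Each derivative of $F$ or $Z$ costs a factor $\epsilon$, whereas the derivatives of $T$ are as large as $T$ itself. The solutions found below confirm these estimates.

Let us rescale $h\to\sqrt\epsilon\,h$, so that all propagators are of order one. A vertex of the action with $m$ legs is then $O(\epsilon^{(m-2)/2})$. It is smaller still if it arises from differentiating $F$ or $Z$. The vertex $T$ carries no power of $\epsilon$. This has two consequences.

(a) An $L$ loop diagram for $Z$ is at most $O(\epsilon^L)$. The diagrams of order $\epsilon$ are the graviton tadpole and the one graviton exchange built from the kinetic term of $\psi$.

(b) A diagram for $T$ which contains gravitons is at most $O(\epsilon)$. If it is of this order, it has exactly one graviton line, although it may have any number of loops.

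We now show that the index contractions supply one more factor of $\epsilon$ in all the diagrams that matter.

For $Z$, consider a diagram with one or two loops and at least one graviton line. We expand it to second order in the external momentum and average over the direction of that momentum. The integrand is then a rational function of $D$ and of the scalar products of at most two loop momenta, and it is regular at $D=2$. Two momenta span a plane, so its value at $D=2$ can be computed in two dimensional space. There $\Pi=0$. Hence the integrand contains an explicit factor $D-2$.

For $T$, a diagram with one graviton line has the form $\int d^Dk\,\Pi_{\mu\nu\rho\sigma}K_{\mu\nu\rho\sigma}(k)/k^2$. Here $K$ is an amplitude of the theory without gravitons. The external legs carry no momentum, so $K$ is a covariant tensor depending on $k$ alone. Its contraction with $\Pi$ is therefore proportional to the trace in (2.7).

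We subtract the poles of the momentum integrals even when they are multiplied by such a factor, as is usual for evanescent operators [13]. The factor survives the subtraction of subdivergences. If the subgraph contains all the graviton lines, it has only external legs without tensor indices, and its counter term carries the factor itself. Otherwise a graviton line remains in the counter term diagram, and the above argument applies to that diagram. Each renormalization group coefficient is thus $\epsilon$ times that of an ordinary subtracted integral.

The local redefinitions of $h$ allowed by (i) obey the same counting and do not affect the one loop result. A rescaling of $h$ is a change of integration variable which preserves (2.5). A term quadratic in $h$ contracts $\langle h_{\mu\rho}h_{\rho\nu}\rangle\propto\epsilon\,\delta_{\mu\nu}/F$ with the stress tensor of $\psi$, whose trace is $O(\epsilon)$.

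We conclude that gravitons contribute only $O(\epsilon^2)$ directly to the anomalous dimension of $T$. Up to errors of $O(\epsilon^3)$, they renormalize $Z$ only through the two diagrams in (a).

These diagrams are easy to evaluate. By (2.7) the exchange diagram is proportional to $\int d^Dk\,(qPq)^2/k^2(k+q)^2$, which is ultraviolet finite. The tadpole comes from $\tilde g^{\mu\nu}=\delta_{\mu\nu}-h_{\mu\nu}+\frac12(h^2)_{\mu\nu}+\cdots$ and gives $\delta Z/Z=\langle h_{\mu\nu}h_{\mu\nu}\rangle/2D$. The integral $\int d^Dk/(2\pi)^Dk^2$ contributes $1/2\pi$ per unit of $t$. Hence $\log Z$ grows at the rate
$$2\gamma(\psi)=\frac14\cdot\frac{3\epsilon}{2}\cdot\frac2F\cdot\frac1{2\pi}=\frac{3\epsilon}{8\pi F(\psi)}+O(\epsilon^3). \tag{3.1}$$
At the fixed point,
$$\gamma_*\equiv\gamma(0)=\frac{9\epsilon^2}{2(25-c)}+O(\epsilon^3). \tag{3.2}$$
Since (3.1) is already small, we need $F$ only in the leading approximation (2.4).

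We rescale $\psi$ at each step so that $Z(0)=1$. The field then has dimension $\epsilon/2+\gamma_*$, and
$$\partial_t\log Z=2\gamma(\psi)-2\gamma_*-\frac\epsilon2\,\psi\,\partial_\psi\log Z+O(\epsilon^3). \tag{3.3}$$
From (2.4) we have $\frac\epsilon2\psi\,\partial_\psi\log F=\epsilon(1-F_*/F)$. The stationary solution of (3.3) is therefore
$$\log Z=-\frac{2\gamma_*}{\epsilon}\log\frac{F(\psi)}{F_*}. \tag{3.4}$$

Without gravitons, $\psi$ is a free field written in a nonlinear coordinate. The operator $T$ is then renormalized only by the contraction $\frac12T''\langle\chi^2\rangle$, up to terms containing $Z'=O(\epsilon^2)$. We obtain
$$\partial_tT=(D-\Delta_{\mathcal O}-\mathcal D)\,T,\qquad \mathcal D=\Big(\frac\epsilon2+\gamma_*\Big)\psi\,\partial_\psi+\frac1{4\pi Z}\,\partial_\psi^2+O(\epsilon^2). \tag{3.5}$$
A constant $O(\epsilon)$ correction to the coefficient $1/4\pi$ can be absorbed in the normalization of $\psi$. It affects the eigenvalues below only at $O(\epsilon^2)$.

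## 4. Scaling exponents at the ultraviolet fixed point

We first define the exponents. For each integer $p\ge0$, the dilatation operator $\mathcal D$ has an eigenfunction which reduces to the normal ordered power $\psi^p$ when gravitons are neglected. Its eigenvalue $\Delta(p)$ is a polynomial in $p$ at each order in $\epsilon$, and so extends to real $p$. For real $p$ the eigenfunction is $\psi^p$ times a Laurent series in $\psi^2$.

Independence of the background metric requires a dressed operator to be marginal [5, 6]. This determines its degree $p_{\mathcal O}$:
$$\Delta_{\mathcal O}+\Delta(p_{\mathcal O})=D . \tag{4.1}$$
The marginal operator is BRS invariant after integration, and its degree is unchanged by a regular redefinition of $\psi$. Thus $p_{\mathcal O}$ is gauge independent, although $\Delta(p)$ for general $p$ is not. The appendix checks this explicitly.

Let $p_\Lambda$ be the degree of the cosmological term. The ratio $p_{\mathcal O}/p_\Lambda$ is the analogue at the fixed point of the ratio of exponents studied in [1]. By (2.4), $\psi^2$ is proportional to $1/G-1/G^*$. The factor $\psi^{p_\Lambda}$ therefore corresponds to the relation $\Lambda\propto(1/G-1/G^*)^{D\nu}$ between the dimensionless couplings, with
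$$\nu=\frac{p_\Lambda}{2D}. \tag{4.2}$$
We take this as the definition of $\nu$. We return to its interpretation in section 6.

To diagonalize $\mathcal D$, put
$$\psi=\frac{iy}{\sqrt{2\pi\epsilon}},\qquad s=\frac{3\epsilon}{2(25-c)}.$$
Then $F/F_*=1-sy^2$ and $\gamma_*=3\epsilon s$. Equations (3.4) and (3.5) give
$$\mathcal D=\frac\epsilon2\left(y\partial_y-\partial_y^2\right)+\gamma_*\left\{y\partial_y-\log(1-sy^2)\,\partial_y^2\right\}. \tag{4.3}$$
The operators $a=\partial_y$ and $a^\dagger=y-\partial_y$ obey $[a,a^\dagger]=1$. In terms of them,
$$\mathcal D=\frac\epsilon2\,a^\dagger a+\gamma_*\left\{a^\dagger a+a^2+\sum_{k\ge1}\frac{s^k}{k}(a+a^\dagger)^{2k}a^2\right\}. \tag{4.4}$$

The first term is a harmonic oscillator with eigenvalue $\epsilon p/2$. A diagonal element of $(a+a^\dagger)^{2k}a^2$ requires $k+1$ factors of $a^\dagger$. At large $p$ it equals $\binom{2k}{k+1}p^{k+1}$, with a relative error $O(1/p)$. Now $\frac1k\binom{2k}{k+1}=\frac1{k+1}\binom{2k}{k}$ is the $k$-th Catalan number. With $w=sp$, the first order shift is
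$$\delta\Delta=\gamma_*p\sum_{k\ge0}\frac1{k+1}\binom{2k}{k}w^k=\frac{3\epsilon}{2}\left(1-\sqrt{1-4w}\right). \tag{4.5}$$

The off-diagonal elements of (4.4) are $O(\epsilon)$, like the level spacing. However, the similarity transformation which removes them produces only commutators, and each commutator costs a factor $1/p=O(\epsilon)$. They contribute at $O(\epsilon^2)$, and we arrive at (1.3). The $k$-th term of (4.5) is of order $\epsilon^{k+2}p^{k+1}$, which is a $(k+2)$ loop term in the usual counting. All these terms are comparable when $p\sim1/\epsilon$.

We now impose (4.1). At leading order $\epsilon p=4(1-\Delta_0)$, so that $4w=8(1-\Delta_0)/Q^2$. The square root in (4.5) is then the one in (1.1), and
$$\boxed{\;\frac\epsilon2\,p_{\mathcal O}=D-\Delta_{\mathcal O}+\frac{3\epsilon}{Q}\,\beta(\Delta_0)+O(\epsilon^2)\;} \tag{4.6}$$
for $0\le\Delta_0<1$ and $c<1+24\Delta_0$. For the cosmological term this gives
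$$\boxed{\;\nu^{-1}=\epsilon+\frac34\,\epsilon^2\left(1-\sqrt{\frac{1-c}{25-c}}\right)+O(\epsilon^3)\;} \tag{4.7}$$
A fermion mass term has $\Delta_{\mathcal O}=D-1$, and we find
$$\frac{p_m}{p_\Lambda}=\frac12-\frac\epsilon8\left(5-6\sqrt{\frac{13-c}{25-c}}+3\sqrt{\frac{1-c}{25-c}}\right)+O(\epsilon^2). \tag{4.8}$$
For example, $c=1/2$ gives $\nu^{-1}=\epsilon+\frac9{14}\epsilon^2$ and $p_m/p_\Lambda=\frac12-\frac17\epsilon$.

A second derivation works directly for real $p$ and explains why (1.1) appears. Introduce the canonical coordinate $u$ by $du=\sqrt Z\,d\psi$. Then
$$\mathcal D=V\partial_u+\frac1{4\pi}\partial_u^2,\qquad V=\Big(\frac\epsilon2+\gamma_*\Big)\psi\sqrt Z .$$
The stationary form of (3.3) becomes
$$\frac{dV}{du}=\frac\epsilon2+\gamma=\frac\epsilon2\left\{1+\frac{3\epsilon}{4\pi(2A+V^2)}\right\}, \tag{4.9}$$
where we used $\epsilon F=A+V^2/2$ in the correction term. To leading order $c_{\rm eff}=25+12\pi V^2$. If we adopt this as the definition of $c_{\rm eff}$, then (4.9) and $du/dt=V$ give its flow along the whole trajectory:
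$$\frac{dc_{\rm eff}}{dt}=(c_{\rm eff}-25)\left\{\epsilon+\frac{9\epsilon^2}{c_{\rm eff}-c}+O(\epsilon^3)\right\}. \tag{4.10}$$

Let $\mathcal DT=\lambda T$ and $\kappa=\partial_u\log T$. Then $(\kappa^2+\partial_u\kappa)/4\pi+V\kappa=\lambda$. The derivative term is $O(\epsilon)$, and the leading solution with the classical limit $\kappa\to\lambda/V$ is
$$\kappa_0=2\pi\left(\sqrt{V^2+\lambda/\pi}-V\right). \tag{4.11}$$
The rate of change of $\log T$ along the trajectory is
$$V\kappa_0=\frac{25-c_{\rm eff}}{6}\left\{1-\sqrt{1-\frac{12\lambda}{25-c_{\rm eff}}}\right\}. \tag{4.12}$$
For $\lambda=2(1-\Delta_0)$ and $c_{\rm eff}\to c$ this equals $-Q\beta(\Delta_0)$, the result of [1].

The degree of $T$ is the period
$$p=\frac1{2\pi i}\oint\kappa\,du . \tag{4.13}$$
The contour must lie where the Laurent series is defined. It encloses the cut between $V=\pm i\sqrt{\lambda/\pi}$, but not the poles of (4.9) at $V=\pm i\sqrt{2A}$. Such a contour exists if $12\lambda<25-c$.

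The first correction to $\kappa_0$ contributes a multiple of $\oint d\kappa_0/\sqrt{V^2+\lambda/\pi}$. This vanishes when the contour is expanded to infinity. Using (4.9), we are left with
$$\frac{\epsilon p}{2}=\frac1{2\pi i}\oint\kappa_0\left\{1-\frac{3\epsilon}{4\pi(2A+V^2)}\right\}dV+O(\epsilon^2).$$
The first term gives $\lambda$, from the behavior at infinity. In the second term we expand the contour and pick up the two poles:
$$\frac{\epsilon p}2=\lambda+\frac{3\epsilon}{4\pi}\,\frac{\kappa_0}{V}\bigg|_{V^2=-2A}=\lambda-\frac{3\epsilon}{2}\left\{1-\sqrt{1-\frac{12\lambda}{25-c}}\right\}. \tag{4.14}$$
This is again (4.6). The poles lie at $c_{\rm eff}=c$, which is the strong coupling regime where [1] found two dimensional gravity. The graviton correction is proportional to $G$ and has its only singularity there. The period therefore evaluates the dressing exponent at exactly that point.

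Finally we include a conformally coupled scalar $\varphi$. In (2.4), $\psi^2$ is replaced by $\psi^2-\varphi^2$ [5]. The tadpole (3.1) is the same for both fields, and the curvature of the resulting field space metric is $O(\epsilon^3)$. With $\psi\pm\varphi=iy_\pm/\sqrt{2\pi\epsilon}$, eq. (4.3) holds after the replacements
$$y^2\to y_+y_-,\qquad y\partial_y\to y_+\partial_++y_-\partial_-,\qquad \partial_y^2\to4\partial_+\partial_- .$$
The oscillators are $a_\pm=\partial_\pm$ and $a^\dagger_\pm=y_\pm-2\partial_\mp$. Consider the level with occupation numbers $(p\pm\ell)/2$, where $\ell$ is conserved, and let $\theta=1-\ell^2/p^2$. At large $p$ we may put $a_+^\dagger a_-^\dagger=p/z$ and $4a_+a_-=\theta pz$. The shift is the coefficient of $z^0$ in
$$\gamma_*p\left\{1-\theta z\log\left[1-w\left(z^{-1}+2+\theta z\right)\right]\right\}.$$
The argument of the logarithm is proportional to $(1-r/z)(1-\theta rz)$, where $r$ is the smaller root of $w(1+\theta r^2)=(1-2w)r$. The coefficient is therefore $\gamma_*p(1+\theta r)$, that is,
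$$\delta\Delta=\frac{3\epsilon}2\left\{1-\sqrt{1-4w+4w^2\ell^2/p^2}\right\}. \tag{4.15}$$
The operator $\psi^p$ is a superposition of these levels with $\ell^2=O(p)$. Hence (4.6) and (4.7) are unchanged by a fixed number of scalar fields.

## 5. Comparison with fixed order calculations

The coefficient in (3.1) can be checked against the two loop calculation of [7]. To pass to minimal subtraction we must remove our finite one loop counter term. This changes the anomalous dimension to
$$2\gamma_{\rm MS}=\frac3{8\pi}(\epsilon G-\beta_G)=\frac{25-c}{64\pi^2}\,G^2 . \tag{5.1}$$
Eq. (5.1) of [7] gives the scalar kinetic term the factor $1-\frac{c}{8\epsilon}(G/4\pi)^2$. This implies $2\gamma_{\rm MS}=-cG^2/64\pi^2$, in agreement with the term proportional to $c$.

Next we compute the $k=1$ term of (4.5), a three loop term, without using (3.3) or the oscillator. At the fixed point the resummed graviton propagator in a constant background is $2\Pi/k^2(F_*k^\epsilon+\epsilon\psi^2/8)$. Its term of order $\psi^2$ is $-\epsilon\psi^2\Pi/4F_*^2k^{2+2\epsilon}$. With this propagator the tadpole is scaleless. By (2.7) the exchange diagram gives the self energy
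$$\delta\Sigma(q)=\frac{\epsilon^2\psi^2}{4F_*^2}\int\frac{d^Dk}{(2\pi)^D}\frac{(qPq)^2}{k^{2+2\epsilon}(k+q)^2}=-\frac{3\epsilon\psi^2}{64\pi F_*^2}\,q^{2-\epsilon} \tag{5.2}$$
at leading order. Here we used the angular average $\frac38q^4$ of $(qPq)^2$ and the pole at small $k$. Closing this line on the operator multiplies $\psi^p$ by $1+p(p-1)\,\delta\langle\chi^2\rangle/2\psi^2$. The logarithmic divergence of $\delta\langle\chi^2\rangle$ gives
$$\delta\Delta=\frac{3\epsilon\,p(p-1)}{256\pi^2F_*^2}=\frac{27}{4}\,\frac{\epsilon^3\,p(p-1)}{(25-c)^2}. \tag{5.3}$$
This equals $\gamma_*s\,p(p-1)$, as (4.4) requires.

It remains to compare (4.7) with (1.2). For large $|c|$ our result is
$$\nu^{-1}=\epsilon+\epsilon^2\left\{\frac9{25-c}+\frac{54}{(25-c)^2}+\cdots\right\}, \tag{5.4}$$
so the two already differ in the first term. The reason is that (1.2) depends on the gauge. Write $\beta_G=\epsilon G-AG^2-BG^3$, so that $-\beta_G'(G^*)=\epsilon+B\epsilon^2/A^2$, and use the gauge fixing term
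$$\frac1{2\xi G}\int d^Dx\sqrt{\hat g}\,(\hat\nabla^\mu h_{\mu\nu})^2 . \tag{5.5}$$
In the appendix we show that, for the terms proportional to $c$, the longitudinal modes contribute $2\xi A/8\pi$ to $B$. The calculation of [7] corresponds to $\xi=1$ and gives $B=5A/8\pi$. Therefore, at large $|c|$,
$$B=\frac{(3+2\xi)A}{8\pi},\qquad -\beta_G'(G^*)=\epsilon+\frac{9+6\xi}{25-c}\,\epsilon^2 . \tag{5.6}$$
The value $\xi=1$ is not preserved by renormalization, whereas $\xi=0$ is. At $\xi=0$ the published counter term reproduces the first term of (5.4). This is a second check of (3.1), based on a different set of diagrams. The higher terms of (5.4) lie beyond two loops.

For pure gravity (4.7) gives $\nu^{-1}=\epsilon+\frac35\epsilon^2$, numerically the same as (1.2). This appears to be an accident, since the two expressions agree at no other finite value of $c$.

## 6. Conclusions and Discussions

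Near two dimensions the transverse graviton has only $O(\epsilon)$ polarizations. At leading order it therefore affects the conformal mode only through the anomaly coefficient $A$, to all orders in the loop expansion. At the next order it acts through the single tadpole (3.1). Combining this tadpole with the large fluctuations of the conformal mode gives the closed formula (4.6). The exact solution of two dimensional gravity thus enters twice. It is the $\epsilon\to0$ limit at strong coupling, as found in [1], and it is the first correction at the ultraviolet fixed point.

The meaning of these exponents deserves a comment. They are the degrees of the marginal scaling operators, or equivalently the periods (4.13). For large negative $c$ there is a range $1\ll c_{\rm eff}-25\ll25-c$ in which $T$ is approximately the pure power $\psi^p$. For $c$ of order one there is no such range, and the power is accompanied by its Laurent series. The running dimension assigned to the cosmological term in [6] is the local rate (4.12), which vanishes at the fixed point at leading order. Its value at the next order was studied in [8]. That is a different quantity from $p_\Lambda$.

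Our result also bears on the allowed matter content. The one loop fixed point exists for all $c<25$. However, for the cosmological term the series (4.5) diverges when $1<c<25$, and its analytic continuation is complex. The poles in (4.14) then lie on the cut, so the fluctuations of $\psi$ which build the operator reach the region $F=0$. Gravitons are strongly coupled there, and our expansion does not apply. We therefore make no prediction in this range. The singularity suggests that the $c=1$ barrier of two dimensional gravity is not removed simply by moving to the fixed point.

We have not attempted an extrapolation to $\epsilon=1$ or $2$. The next order requires the two loop diagrams for $Z$ to first order in their explicit factor of $\epsilon$, together with the first correction to (2.4).

## Appendix. Longitudinal modes

**Gauge independence of $p_\Lambda$.** To first order in $\xi$, the term (5.5) adds $D-1$ vector polarizations and one scalar polarization to the propagator of $h$. With $n=k/|k|$ and a unit vector $e\perp n$, they are
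$$\frac{n_\mu e_\nu+e_\mu n_\nu}{\sqrt2},\qquad \sqrt{\frac D{D-1}}\left(n_\mu n_\nu-\frac{\delta_{\mu\nu}}D\right).$$
The vertex for $\psi(q)\to\psi(q+k)$ is
$$-q\cdot h\cdot(q+k)-\frac{\epsilon}{4(D-1)}\,k\cdot h\cdot k .$$

For each vector polarization, the tadpole and the exchange diagram contribute $+1/2D$ and $-1/2D$ to $2\gamma$, in units of its variance per unit of $t$. They cancel.

For the scalar polarization, let $\sigma$ be the variance per unit of $t$. The vertex is
$$-\sqrt{\frac D{D-1}}\left\{(q\cdot n)^2-\frac{q^2}D+\frac{D-1}D\,q\cdot k+\frac{\epsilon k^2}{4D}\right\}.$$
Expanding the exchange diagram to order $q^2$ and adding the tadpole, we find
$$2\,\delta\gamma=\sigma\left\{\frac1{2D}-\frac1{4(D-1)}+\frac{\epsilon^2}{16D(D-1)}\right\}=\frac{\sigma\,\epsilon\,(D+2)}{16D(D-1)} . \tag{A.1}$$
This mode can also be exchanged between two legs of $\psi^p$. That diagram contributes $-\sigma\epsilon^2p(p-1)/32D(D-1)$ to the dimension. The total change is
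$$\delta\Delta(p)=\frac{\sigma\,\epsilon p\,(2D-\epsilon p)}{32D(D-1)} . \tag{A.2}$$
Since $\sigma\sim\xi G^*$, this is in general as large as (4.5). It vanishes at the marginal value $p=2D/\epsilon$, so $p_\Lambda$ does not depend on $\xi$ at this order.

**Gauge dependence of the two loop $\beta$ function.** The two loop terms proportional to $c$ arise from inserting the matter effective action and its counter term in a graviton loop. We take the background to be a sphere. The matter effective action is stationary there and is invariant under diffeomorphisms and Weyl transformations. Its second variation therefore vanishes on the longitudinal modes. Only the counter term $(A/\epsilon)\int\sqrt{\hat g}\,\tilde R$ remains, and it is insensitive to the vector modes.

Consider a scalar mode $h_{\mu\nu}=2(\hat\nabla_\mu\hat\nabla_\nu-\hat g_{\mu\nu}\hat\nabla^2/D)f$, with $-\hat\nabla^2f=\omega f$. Up to a diffeomorphism it is a Weyl rescaling $e^{2\rho}$ at fixed volume, with $\rho=\omega f/D$. The second order change of the curvature term is
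$$\epsilon\int\left\{(D-1)(\hat\nabla\rho)^2-\hat R\rho^2\right\}=\frac{\epsilon\,\omega}{4D}\int h_{\mu\nu}h^{\mu\nu}. \tag{A.3}$$
At $D=2$, (5.5) gives this mode the variance $2\xi G/(\omega-\hat R)$. In dimensional regularization $\sum1$ has no pole, while $\sum\omega^{-1}=-{\rm Vol}/2\pi\epsilon+\cdots$. The resulting divergence is
$$\frac A\epsilon\cdot\frac{\epsilon\,\xi G}{4}\sum\frac{\omega}{\omega-\hat R}=-\frac{\xi AG}{8\pi\epsilon}\int\sqrt{\hat g}\,\hat R . \tag{A.4}$$
The two loop counter term is $(BG/2\epsilon)\int\sqrt{\hat g}\,\tilde R$. The longitudinal modes thus contribute $\xi A/4\pi$ to $B$, as used in (5.6).

The gauge fixing term of [7] also contains scalar fields, through vertices proportional to $\epsilon$. It was found there that the diagrams with such vertices give no net contribution to this counter term.

## References

[1] H. Kawai, Y. Kitazawa and M. Ninomiya, Nucl. Phys. B393 (1993) 280, hep-th/9206081.

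[2] S. Weinberg, in *General Relativity: An Einstein Centenary Survey* (Cambridge, 1979), p. 790; R. Gastmans, R. Kallosh and C. Truffin, Nucl. Phys. B133 (1978) 417; S.M. Christensen and M.J. Duff, Phys. Lett. B79 (1978) 213; H. Kawai and M. Ninomiya, Nucl. Phys. B336 (1990) 115.

[3] V.G. Knizhnik, A.M. Polyakov and A.B. Zamolodchikov, Mod. Phys. Lett. A3 (1988) 819; F. David, Mod. Phys. Lett. A3 (1988) 1651; J. Distler and H. Kawai, Nucl. Phys. B321 (1989) 509.

[4] H. Kawai, Y. Kitazawa and M. Ninomiya, Nucl. Phys. B404 (1993) 684, hep-th/9303123.

[5] T. Aida, Y. Kitazawa, H. Kawai and M. Ninomiya, Nucl. Phys. B427 (1994) 158, hep-th/9404171.

[6] H. Kawai, Y. Kitazawa and M. Ninomiya, Nucl. Phys. B467 (1996) 313, hep-th/9511217.

[7] T. Aida, Y. Kitazawa, J. Nishimura and A. Tsuchiya, Nucl. Phys. B444 (1995) 353, hep-th/9501056.

[8] T. Aida and Y. Kitazawa, Nucl. Phys. B491 (1997) 427, hep-th/9609077.

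[9] H.W. Hamber, *Quantum gravity on the lattice*, arXiv:0901.0964.

[10] K. Falls, arXiv:1503.06233 and arXiv:1702.03577.

[11] R. Martini, A. Ugolotti, F. Del Porro and O. Zanusso, arXiv:2103.12421; R. Martini, G.P. Vacca and O. Zanusso, arXiv:2210.13910.

[12] G. Badel, G. Cuomo, A. Monin and R. Rattazzi, JHEP 11 (2019) 110, arXiv:1909.01269.

[13] A. Bondi, G. Curci, G. Paffuti and P. Rossi, Ann. Phys. 199 (1990) 268; A.J. Buras and P.H. Weisz, Nucl. Phys. B333 (1990) 66; M.J. Dugan and B. Grinstein, Phys. Lett. B256 (1991) 239. For a recent application to critical exponents in $2+\epsilon$ dimensions, see *Consistent scaling exponents from evanescent operators: revisiting the Gross-Neveu model at four loops*, arXiv:2612.31498.
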